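\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde O}
\newcommand{\construct}{\textsf{construct}}
\newcommand{\query}{\textsf{query}}

\title{Pipelined Elimination for Near-Quadratic Boolean Matrices,\\
with an Application to Retrieval in $m+O(m^{0.053})$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a family of random linear systems over $\F_2$ with $m$ equations and $m+O(m^{0.053})$ unknowns that have full row rank with high probability and can be solved in almost linear time. The equations are hashed to the leaves of a tree whose inner nodes are Reed--Solomon codes. Each node solves a sequence of subsystems in which the right hand side of one depends on the solution of the previous one. The main observation is that these subsystems can nevertheless overlap in time, as in a pipeline. With $R$ subsystems, the dense part of the elimination then has dimension about $\sqrt{m/R^3}$.

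This leads to a \emph{retrieval} data structure that represents any function $f\colon S\to\{0,1\}$ on $m$ keys in $m+O(m^{0.053})$ bits, answers queries in worst-case constant time, and is built in expected time $O(m)$, given fully random hash functions. Earlier structures with constant query time and almost linear construction time waste $m^{1-o(1)}$ bits. The exponent can be any constant above $(\omega-2)/(3\omega-2)$, where $\omega$ is the matrix multiplication exponent. Even with cubic matrix algorithms it can be any constant above $1/7$.
\end{abstract}

\section{Introduction}

\subsection{Near-Quadratic Random Systems}\label{sec:systems}

Many space-efficient data structures are built by solving a system $Az=b$ over $\F_2$ that has one random equation for each of $m$ keys. The solution $z$ is stored, together with some data describing the shape of $A$. We call the number of stored bits minus $m$ the \emph{redundancy}. Three goals compete: the redundancy should be small, the system should be easy to solve, and each entry of $Az$ should be easy to evaluate. The known constructions fall into four groups.

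\begin{enumerate}[(1)]
\item Rows with a constant number of 1's can be arranged so that a greedy peeling process solves the system in linear time \cite{BPZ,Walzer}. The redundancy is $\Theta(m)$. With logarithmically many 1's per row on average, LT codes \cite{Luby} reach $O(\sqrt m\log^2m)$.
\item One can split the keys into tiny groups and solve these by table lookup \cite{DP,Porat}. With linear construction time and constant query time, the smallest published redundancy we know of is $O(m(\log\log m)^2/\log m)$ \cite{BV}.
\item Dietzfelbinger and Walzer \cite{DW} put one short random block in each row. Redundancy $\varepsilon m$ then comes with solving time $O(m/\varepsilon^2)$ and evaluation time $O(1/\varepsilon)$. Bumped ribbon retrieval \cite{BuRR,Ribbon} builds on this. It reaches redundancy $O(m\log\log m/\log^2m)$ with solving time $O(m\log m)$ and constant evaluation time.
\item With two random blocks per row, the redundancy drops to $O(\log m)$ and evaluation still takes constant time \cite{DW2}. However, solving takes roughly quadratic time \cite{Wiedemann}. Splitting the keys into chunks gives redundancy $m^\rho$ in time about $m^{2-\rho}$.
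\end{enumerate}
The question left open between (3) and (4) is how small the redundancy can be when both running times are optimal. To our knowledge, no published construction with constant evaluation time and almost linear solving time has redundancy $m^{1-\Omega(1)}$.

\subsection{Retrieval}

Let $\mathcal U$ be a universe, let $S\subseteq\mathcal U$ have size $m$, and let $f\colon S\to\{0,1\}$. A \emph{retrieval data structure} has an algorithm \construct{} that turns $f$ into a bit string, and an algorithm \query{} that recovers $f(x)$ from this string for any $x\in S$. For $x\notin S$ any answer is allowed. In general $m$ bits are necessary. The trade-off between redundancy and query time has been determined by Hu et al.\ \cite{HKLYZZ}, also for longer values. Our concern is the construction time.

Throughout, $\omega\le3$ is a constant such that $a\times a$ matrices over $\F_2$ can be multiplied and brought into echelon form in time $O(a^\omega)$. The second task reduces to the first \cite{IMH}. Every $\omega>9/4$ is admissible: this was proved over $\mathbb C$ in \cite{OpenAI} and holds over every field \cite[Theorem~1.1]{ABZ}.

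\begin{theorem}\label{thm:main}
Let $0<\rho<1/5$ and $\tau>\frac\omega2-\frac{3\omega-2}{2}\rho$ be constants. On a word RAM with fully random hash functions there is a retrieval data structure with the following properties for all inputs with $m$ keys.
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0pt}
\item The failure probability of \construct{} is $O(1/m)$.
\item The expected time for \construct{} is $O(m+m^\tau)$.
\item The space is $m+O(m^\rho)$ bits, including all lookup tables.
\item The worst-case time for \query{} is $O(1)$.
\end{enumerate}
\end{theorem}

We can take $\tau=1$ as soon as $\rho>(\omega-2)/(3\omega-2)$. This threshold is $1/19$ for $\omega=9/4$ and $1/7$ for $\omega=3$.

\begin{corollary}\label{cor:main}
Retrieval is possible with $m+O(m^{0.053})$ bits, constant query time and expected construction time $O(m)$. For every constant $\varepsilon>0$ it is possible with $m+O(m^\varepsilon)$ bits, constant query time and expected construction time $O(m^{9/8})$.
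\end{corollary}

Values of $r$ bits can be handled by $r$ copies. Storing random fingerprints as values \cite{DP,Porat} gives, for constant $r$, a static filter with false positive rate $2^{-r}$, space $rm+O(m^{0.053})$, constant query time and linear construction time.

\subsection{Machine Model and Notation}\label{sec:model}

We write $[n]=\{1,\dots,n\}$ and assume that $m$ is sufficiently large. The notation $\Ot$ hides factors polylogarithmic in $m$, also when smaller instances are discussed. The RAM has words of $\Theta(\log m)$ bits and supports multiplication and division. Independent, fully random hash functions on $\mathcal U$ and on strings of $O(\log m)$ bits can be evaluated in constant time and take no space. For any constant $\delta>0$, a fixed linear map on $O(\log m)$ bits can be evaluated in constant time with tables of $\Ot(m^\delta)$ bits. We call such a map \emph{tabulated}.

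A circuit is \emph{indexable} if, given the number of a gate, its operation and its operands can be found in constant time, and the gate of any given output can be found in constant time too.

\subsection{Techniques Used}\label{sec:techniques}

Let $V$ be a nonempty affine subspace over $\F_2$ whose coordinates are grouped into ordered parts $y_1,y_2,\dots$. Then $V$ has a \emph{triangular description}
\[
V=\{y : y_t\in b_t(y_1,\dots,y_{t-1})+W_t\text{ for all }t\},
\]
with affine maps $b_t$ and linear subspaces $W_t$. The $W_t$ are uniquely determined and do not change when $V$ is translated. Conversely, every such description defines a nonempty affine subspace. We call the condition on $y_t$ its \emph{constraint} and the codimension of $W_t$ its \emph{load}. The loads add up to the codimension of $V$. A part is \emph{free} if its load is $0$, \emph{fixed} if $W_t=\{0\}$, and \emph{mixed} otherwise.

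Besides the inequalities of Chernoff and Bernstein, we use the following facts.

\begin{fact}[\cite{MU}]\label{fact:poisson}
An event concerning $n\ge1$ independent, identically distributed items is at most $\mathrm e\sqrt n$ times as likely as it is in the \emph{Poisson model}, where the number of items is Poisson distributed with mean $n$.
\end{fact}

\begin{fact}[\cite{BLM}]\label{fact:rank}
The rank $X$ of a family of stochastically independent random vectors is a self-bounding function, and hence $\Pr[X\le\E X-y]\le\exp(-y^2/(2\E X))$ for all $y>0$.
\end{fact}

\begin{fact}[\cite{vanLint,vzGG}]\label{fact:field}
If $a$ is twice a power of $3$, then $\F_2[\xi]/(\xi^a+\xi^{a/2}+1)$ is a field in which $\xi$ has order $3a/2$. Its arithmetic operations, including inversion, take time $a\log^{O(1)}a$.
\end{fact}

Several ideas are borrowed. Eliminating along a tree is in the spirit of nested dissection \cite{LRT}. Choosing unknowns one after the other across many independent subsystems is successive cancellation \cite{Arikan}. Hassani and Urbanke \cite{HU} stagger independent polar blocks and apply Reed--Solomon codes across them. Lemma~\ref{lem:rs} adapts a first moment argument of Thommesen and Retter \cite{Thommesen,Retter}. Section~\ref{sec:front} combines the two-block rows of \cite{DW2} with the table lookups of \cite{DP,Porat}. Section~\ref{sec:partition} applies to a circuit the sparsification trick of Hu et al.\ \cite{HLYZZ}. The new ingredient is the staggering of subsystems that \emph{depend} on each other, together with the proof that it can be repeated on every level of a tree (Lemmas~\ref{lem:pipeline} and~\ref{lem:allgood}).

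\section{Random Tree Systems That Can Be Solved Quickly}\label{sec:core}

Fix integers $3\le\sigma<\beta$ such that
\[
\rho':=\frac{\sigma+1}{3\sigma+2\beta-2}<\rho
\qquad\text{and}\qquad
\tau':=\frac{\sigma+\omega\beta+1}{3\sigma+2\beta-2}<\tau .
\]
Such integers exist. Let $\sigma,\beta\to\infty$ with $\sigma/(3\sigma+2\beta)\to r$, where $r$ is slightly below $\rho$. Then $\rho'\to r$ and $\tau'\to r+\omega(1-3r)/2=\omega/2-(3\omega-2)r/2$, and $r<1/5$ gives $\sigma<\beta$.

This section proves our main technical result. It does not yet address the query time.

\begin{theorem}\label{thm:core}
Let $n\le m$ and $S\subseteq[n]$. In time $\Ot(n+n^{\tau'})$, and with failure probability $\exp(-\Omega(\log^2m))$, one can compute a \emph{profile} of $\Ot(n^{\rho'})$ bits. Together with the hash functions, it defines a matrix $A$ over $\F_2$ with $n$ rows and $|S|+\Ot(n^{\rho'})$ columns such that:
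\begin{enumerate}[\upshape(i)]\setlength\itemsep{0pt}
\item For every $b\in\F_2^S$, a vector $z$ with $(Az)_x=b_x$ for all $x\in S$ exists and can be found in time $\Ot(n+n^{\tau'})$.
\item The map $z\mapsto Az$ is computed by an indexable circuit with $\Ot(n)$ \textsc{xor} gates of fan-in at most $2$.
\end{enumerate}
\end{theorem}

\subsection{Proof Sketch}

Suppose the equations are hashed to the leaves of a tree. The number of equations in a subtree of expected size $K$ fluctuates by about $\sqrt K$, and we cannot afford to record these numbers. The subtree therefore receives some bits from its parent, and its equations constrain some of them. Plain elimination would solve a dense system of dimension $\sqrt K$ here, in superlinear time $K^{\omega/2}$.

We split the incoming bits into $R$ \emph{tracks} that are solved one after the other. Only a common trend of their loads is recorded, once per level of the tree. Within a track, the bits are first free and then, after a \emph{turning point}, fixed. We cut the tracks into segments of $a$ bits. Dense linear algebra is needed only for the segments at a turning point.

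Track $j+1$ cannot pass its turning point before track $j$ does, but it can accept its free bits earlier. So we let all tracks advance together, one segment per time step, with track $j+1$ running $s$ steps behind track $j$. This is legitimate if the loads of \emph{neighbouring} tracks, after subtracting the trend, differ by clearly less than $sa$. The loads themselves may fluctuate far more.

A parent with $L$ children serves each time step with one of its own tracks, so it has about $sR$ tracks. In any one step, only a fraction $O(1/s)$ of its children are at a turning point. Hence the difference between the loads of its neighbouring tracks fluctuates by about $a\sqrt{L/s}$, and the parent can use segments of about $a\sqrt{L/s^3}$ bits. Thus the relation $a^2R^3\approx K$ persists from level to level. The dense work at a node is $Ra^\omega\approx K^{\omega/2}R^{-(3\omega-2)/2}$, which is the claimed trade-off.

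\subsection{The Matrix}\label{sec:matrix}

Let $\Lambda$ be the power of $3$ with $\log m\le\Lambda<3\log m$, and put
\[
s=\Lambda^\sigma,\quad g=\Lambda^\beta,\quad L=s^3g^2/\Lambda^2,\quad \lambda=\Lambda^2,\quad
R_\ell=(3s)^\ell,\quad a_\ell=2Lg^\ell .
\]
Note that $\lambda\le a_\ell$ and $LR_\ell\le a_\ell$. We identify strings of $a_\ell$ bits with the elements of the field $\mathbb K_\ell$ from Fact~\ref{fact:field}.

Take a complete $L$-ary tree of the least height $H\ge1$ with $L^H\ge n$. The leaves are on level $0$. The choice of $\rho'$ and $\tau'$ gives
\begin{equation}\label{eq:sizes}
L^H=\Ot(n),\qquad R_H=\Ot(n^{\rho'}),\qquad (3sg^\omega)^H=\Ot(n^{\tau'}).
\end{equation}
A node on level $\ell$ has $R_\ell$ \emph{tracks}. A track is a bit string, cut into \emph{segments} of $a_\ell$ bits that are numbered $k=0,1,\dots$ from the low end. Formally, tracks have some sufficiently large finite length; only an initial portion is ever nonzero in the algorithm. Let $E_d$ be the space of tracks supported on the lowest $d$ bits, with $E_d=\{0\}$ for $d\le0$.

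We define $A$ by explaining how $Az$ arises from the unknowns $z$. The definition uses integers $\mu_{\ell,j}\ge0$ and $d_j$ from the profile.

\begin{itemize}
\item At the root, the lowest $d_j$ bits of track $j$ are unknowns and the other bits are zero.
\item Let $v$ be on level $\ell<H$ and be child number $i\in\{0,\dots,L-1\}$ of its parent. Its \emph{phase} is $\varphi=i\bmod s$. Segment $k$ of its track $j\in[R_\ell]$ is assigned the \emph{time}
\[
t=sj+\varphi+\mu_{\ell,j}-k .
\]
If $t\le0$, the segment is zero. If $t>R_{\ell+1}$, it consists of unknowns. Otherwise it equals
\begin{equation}\label{eq:link}
\gamma_{v,j,t}\cdot P_t(\xi^{iR_\ell+j})\in\mathbb K_\ell .
\end{equation}
Here $P_t$ is track $t$ of the parent, read as a polynomial over $\mathbb K_\ell$ with the constant coefficient at the low end. The $LR_\ell$ evaluation points are distinct. The multipliers $\gamma_{v,j,t}$ are independent and uniform in $\mathbb K_\ell\setminus\{0\}$. (Their bits are hash values, and the negligible event of a zero multiplier counts as a failure.)
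\item Each $x\in[n]$ is hashed to a uniformly random leaf and to a uniformly random bit vector $p_x$. The entry $(Az)_x$ is the inner product of $p_x$ with the single track of that leaf.
\end{itemize}

Let $S_v\subseteq S$ be the set of rows hashed into the subtree of $v$. Now regard the tracks of $v$ as arbitrary. Let $V_v$ be the set of their contents for which the unknowns at proper descendants of $v$ can be chosen to satisfy the equations of $S_v$. For $b=0$ this is a linear space. Taking the tracks as parts, in their natural order, defines subspaces $W_j(v)$ and loads $c_j(v)$. They depend only on the subtree of $v$ and on the numbers $\mu_{\ell',j}$ of lower levels. So we can choose the profile from the bottom up:
\[
\mu_{\ell,j}=\lfloor c_j(v_\ell)/a_\ell\rfloor,\qquad d_j=c_j(v_H)+\lambda,
\]
where $v_\ell$ is the leftmost node on level $\ell$.

We call a node $v$ on level $\ell$ \emph{good} if the following three conditions hold.
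\begin{enumerate}[(G1)]\setlength\itemsep{0pt}
\item $V_v\neq\emptyset$ for every $b$, and $\sum_jc_j(v)$ equals $|S_v|$ minus the number of unknowns at proper descendants of $v$.
\item For all $j$ we have $E_{c_j(v)-\lambda}\cap W_j(v)=\{0\}$, and $E_{c_j(v)+\lambda}+W_j(v)$ is the space of all tracks.
\item The numbers $e_j=c_j(v)/a_\ell-\mu_{\ell,j}$, with $e_0=0$, satisfy $|e_j-e_{j-1}|\le s/4$ for all $j\in[R_\ell]$.
\end{enumerate}

\subsection{Reed--Solomon Codes with Random Multipliers}

The multipliers in \eqref{eq:link} are there to ensure (G2).

\begin{lemma}\label{lem:rs}
Let $\mathbb K$ be a field with $q=2^a$ elements, and let $\alpha_1,\dots,\alpha_N\in\mathbb K$ be distinct, with $N\le a$. Let $U_1,\dots,U_N\subseteq\mathbb K$ be $\F_2$-subspaces whose codimensions add up to $c$. Choose $\gamma_1,\dots,\gamma_N$ independently and uniformly from $\mathbb K\setminus\{0\}$, and let $W=\{P:\gamma_iP(\alpha_i)\in U_i\text{ for all }i\}$. Then, with probability at least $1-2^{2-\lambda}$, we have $E_{c-\lambda}\cap W=\{0\}$ and every polynomial lies in $E_{c+\lambda}+W$.
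\end{lemma}

\begin{proof}
Call an $\F_2$-subspace $C\subseteq\mathbb K^N$ \emph{generic} if, for every $J\subseteq[N]$, its projection to $\mathbb K^J$ is injective or surjective. In that case at most $|C|q^{-|J|}$ nonzero words of $C$ have zero set $J$. So the expected number of nonzero $y\in C$ with $\gamma_iy_i\in U_i$ for all $i$ is at most
\begin{equation}\label{eq:first}
\sum_J|C|q^{-|J|}\prod_{i\notin J}\frac{|U_i|-1}{q-1}
=|C|\prod_{i}\Bigl(\frac1q+\frac{|U_i|-1}{q-1}\Bigr)
\le|C|\prod_i\frac{|U_i|}{q-1}
\le2|C|\prod_i\frac{|U_i|}{q}.
\end{equation}
For $0\le d\le Na$, the code $C_d=\{(P(\alpha_i))_i:P\in E_d\}$ has $2^d$ words. It is generic: the projection to $J$ is surjective if $|J|a\le d$, by interpolation, and injective otherwise, since then $\deg P<|J|$. For $d=c-\lambda$ the bound \eqref{eq:first} is $2^{1-\lambda}$. This gives the first assertion, which is trivial if $c<\lambda$.

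Now let $d=c+\lambda$. If $d\ge Na$, the second assertion follows by interpolation. Otherwise it says $C_d+\bigoplus_i\gamma_i^{-1}U_i=\mathbb K^N$. Take orthogonal complements with respect to the form $\sum_i\operatorname{Tr}(y_iy'_i)$. The assertion then says that no nonzero $y\in C_d^\perp$ has $\gamma_i^{-1}y_i\in U_i^\perp$ for all $i$. The code $C_d^\perp$ is generic, because it projects injectively (surjectively) to $J$ exactly if $C_d$ projects surjectively (injectively) to $[N]\setminus J$. Hence \eqref{eq:first} bounds the failure probability by $2\cdot2^{Na-d}\cdot2^{c-Na}=2^{1-\lambda}$.
\end{proof}

\subsection{Pipelining}

Let $v$ be a good node on level $\ell<H$ with phase $\varphi$. The \emph{turning time} of its track $j$ is the real number $T_j=sj+\varphi-e_j$. By (G3),
\begin{equation}\label{eq:turning}
T_1\ge3s/4,\qquad T_{j+1}-T_j\ge3s/4,\qquad T_{R_\ell}+2\le R_{\ell+1}.
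\end{equation}
Consider the triangular description of $V_v$ whose parts are the segments, ordered track by track and, within a track, from the high end to the low end.

\begin{lemma}\label{lem:pipeline}
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0pt}
\item A segment of track $j$ with time $t$ is free if $t\le T_j-1$ and fixed if $t\ge T_j+2$.
\item Without changing the subspaces, the description can be rewritten so that the constraint on each segment refers only to segments with strictly smaller times.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $a=a_\ell$ and $c=c_j(v)$. Segment $k$ satisfies $t-T_j=c/a-k$. Once the earlier tracks are chosen, track $j$ ranges over a coset of $W_j(v)$. If $t\le T_j-1$, then $ka\ge c+\lambda$, so by (G2) the segments from $k$ upwards can take any values. If $t\ge T_j+2$, then $(k+1)a\le c-\lambda$, so by (G2) the segments above $k$ determine the whole track.

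(ii) Go through the segments in order, and replace every reference to a fixed segment by the affine expression that determines it. The constraints then refer only to segments that are not fixed. A free segment needs no references. Any other segment of track $j$ has a time $t>T_j-1$. The segments before it in its own track have smaller times. A segment of a track $j'<j$ that is not fixed has a time below $T_{j'}+2$, and $T_{j'}+2\le T_j-1$ by \eqref{eq:turning}.
\end{proof}

\begin{lemma}\label{lem:parent}
Suppose all children of a node $u$ are good. Then $u$ satisfies {\upshape(G1)}, and $c_t(u)$ is the total load of the children's segments with time $t$. At most $L$ of these segments are mixed. Over the choice of the multipliers between $u$ and its children, {\upshape(G2)} fails for each track of $u$ with probability at most $2^{2-\lambda}$.
\end{lemma}

\begin{proof}
Let the children be on level $\ell$. By \eqref{eq:turning} and Lemma~\ref{lem:pipeline}(i), their segments with times $t\le0$ are free, so setting them to zero violates nothing. Their segments with times $t>R_{\ell+1}$ are fixed and consist of unknowns, so these constraints can always be met. Hence $V_u$ is described by substituting \eqref{eq:link} into the constraints with times $t\in[R_{\ell+1}]$.

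By Lemma~\ref{lem:pipeline}(ii), the constraints with time $t$ restrict $P_t$ in terms of $P_1,\dots,P_{t-1}$. The map from $P_t$ to the segments with time $t$ is surjective. So we have a triangular description of $V_u$ with the stated loads, and $V_u\ne\emptyset$. The segment loads of a child $v$ add up to $\sum_jc_j(v)$, and those with $t>R_{\ell+1}$ add up to the number of unknowns at $v$. This gives (G1).

By \eqref{eq:turning}, each child has at most one mixed segment with time $t$. The space $W_t(u)$ has the form considered in Lemma~\ref{lem:rs}, with $N\le LR_\ell\le a_\ell$. The subspaces of the segments are independent of the multipliers in question, so the lemma gives the last claim.
\end{proof}

\subsection{Bounding the Increments of the Loads}

\begin{lemma}\label{lem:allgood}
All nodes are good with probability $1-\exp(-\Omega(\Lambda^2))$.
\end{lemma}

\begin{proof}
We call a probability $\exp(-\Omega(\Lambda^2))$ negligible. Factors polynomial in $m$ do not affect this. So we may use union bounds over all tracks and, by Fact~\ref{fact:poisson}, work in the Poisson model, where the leaves are independent.

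The number $c$ of rows at a leaf has mean at most $1$, so it exceeds $\lambda$ with negligible probability. Except with probability $2^{1-\lambda}$, the random matrix formed by these rows has linearly independent columns among its first $c-\lambda$ columns, and it has full row rank on its first $c+\lambda$ columns. If all this holds at all leaves, the load of each leaf is its number of rows, $\mu_{0,1}=0$, and all leaves are good.

By Lemma~\ref{lem:parent}, it remains to bound the probability that level $\ell$ is good while a node $u$ on level $\ell+1$ violates (G3). Write $a=a_\ell$. Condition on all random choices inside the subtree of $v_\ell$. This fixes the profile up to level $\ell$. The other subtrees of height $\ell$ remain independent and identically distributed.

For a good node $v$ on level $\ell$, extend each track by fictitious fixed segments with numbers $k<0$. Their times are at least $T_j+1$, so Lemma~\ref{lem:pipeline}(i) remains true. Let $\psi_v(t)$ be the total load of the segments of $v$ with time $t$, including the fictitious ones. Put $\Delta_v(t)=\psi_v(t)-\psi_v(t-1)$. For a node that is not good put $\Delta_v(t)=0$. By Lemma~\ref{lem:pipeline}(i) and \eqref{eq:turning} we have $\psi_v(0)=0$ and $|\Delta_v(t)|\le a$, and $\Delta_v(t)\ne0$ requires
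\[
T_j-1<t<T_j+3\quad\text{for some }j .
\]
The phase of $v$ does not affect whether $v$ is good; it only shifts all $T_j$. By \eqref{eq:turning}, for a given subtree and a given $t$, the displayed condition holds for at most $8$ of the $s$ possible phases. Each phase is used by $L/s$ children of $u$. Therefore, for $u\ne v_{\ell+1}$, the sum $X_u(t)=\sum_v\Delta_v(t)$ over the children of $u$ has independent terms and
\[
\operatorname{Var}X_u(t)\le8a^2L/s=8(asg/\Lambda)^2 .
\]
Its mean $M_t$ does not depend on $u$. By Bernstein's inequality, $|X_u(t)-M_t|\le asg/10$ except with negligible probability. For $u=v_{\ell+1}$, replace the subtree of $v_\ell$ by an independent copy of one of the other subtrees. This changes $X_u(t)$ by at most $2a$, so the same bound holds with $2a$ added.

Suppose these bounds hold and level $\ell$ is good. The fictitious segments contribute the same amount for all $u$. So, with $c_0=0$, Lemma~\ref{lem:parent} gives
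\[
\bigl|(c_t(u)-c_{t-1}(u))-(c_t(v_{\ell+1})-c_{t-1}(v_{\ell+1}))\bigr|
=|X_u(t)-X_{v_{\ell+1}}(t)|\le asg/5+2a .
\]
Divide by $a_{\ell+1}=ag$ and allow for the rounding in $\mu_{\ell+1,t}$. This yields $|e_t-e_{t-1}|\le s/5+2\le s/4$ at $u$.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We declare failure when we meet a node that is not good. By (G1) at the root, $A$ has $|S|+\lambda R_H$ columns. The profile consists of the numbers $\mu_{\ell,j}$ and $d_j$, and of prefix sums of the numbers of unknowns per level, phase and track. These allow us to locate any unknown in $z$ in constant time. Both sizes are as claimed, by \eqref{eq:sizes}.

\emph{The solver.} Every node handles its tracks in order. To \emph{open} track $t$, it asks its children for the constraints on their segments with time $t$. To \emph{close} the track, it completes its content and sends the values \eqref{eq:link} to the children. The root closes each track right after opening it, using a solution in $E_{d_t}$, which exists by (G2).

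A child that is asked about time $t$ knows all its segments with smaller times. It opens its own track $j$ at the first time $t>T_j-1$ and closes it at the first time $t\ge T_j+2$. By \eqref{eq:turning}, track $j$ is closed before track $j+1$ is opened, and all tracks are eventually closed. By Lemma~\ref{lem:pipeline}, the child can always answer. The segment of an unopened track is free, and that of a closed track has a known value. For an open track, the child projects the set of admissible completions onto the segment in question. At the end all tracks are known, and with them a solution $z$.

\emph{Running time.} A leaf costs $\Ot(1)$. Consider a track with load $c$ on level $\ell+1$, and write $a=a_\ell$ and $R=R_\ell$. Loads on this level are at most $LRa$. Hence the nonzero portion of the track has $\Ot(R)$ coefficients, and computing the values \eqref{eq:link} takes $\Ot(R^2)$ field operations.

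In addition, the following task arises $O(1)$ times: given the bits of the track from a position $d$ upwards, where $|d-c|\le2a_{\ell+1}$, find an admissible completion or project all completions onto one segment. Suppose $h$ of the children's segments are fixed at the time in question. At most $L$ are mixed, so $ha\le c\le(h+L)a$. Thus all bits that are not given lie in the lowest $h+L+2g$ coefficients, and only $\Ot(a)$ bits of these coefficients are given. Interpolation at the $h$ points of the fixed segments expresses the lowest $h$ coefficients as affine functions of the next $L+2g$. This takes $\Ot(R^2)$ field operations. The mixed segments and the given bits then yield a binary system with $\Ot(a)$ equations and unknowns. Setting it up, solving it and projecting take time $\Ot(a^\omega)$.

By Fact~\ref{fact:field}, the track costs $\Ot(R^2a+a^\omega)$. There are $\Ot(nL^{-\ell}R)$ tracks on level $\ell+1$, so this level costs
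\[
\Ot\Bigl(n\bigl(27s^3g/L\bigr)^\ell+n\bigl(3sg^\omega/L\bigr)^\ell\Bigr)=\Ot(n+n^{\tau'}).
\]
Here we used $27s^3g/L=27\Lambda^2/g\le1$ and \eqref{eq:sizes}. There are $O(\log m)$ levels.

The profile is found beforehand by the same computations, carried out from the bottom up with $b=0$. They yield all loads and all subspaces of mixed segments. They also check (G2), which says that $E_d\cap W_j$ has dimension $0$ for $d=c-\lambda$ and dimension $\lambda$ for $d=c+\lambda$.

\emph{The circuit.} In $\mathbb K_\ell$ we have $\xi^{3a/2}=1$ and $\xi^{a+r}=\xi^{a/2+r}+\xi^r$. So each bit of a product $\xi^ey$ is a sum of at most two bits of $y$, whose positions can be computed in constant time. Hence each bit of $P_t(\xi^e)$ is a sum of $\Ot(R)$ bits of $P_t$. Also, each entry of the $a\times a$ matrix of multiplication by $\gamma$ is a sum of at most two bits of $\gamma$. We compute every sum by a chain with one gate for each potential term. Since $R\le a$, a track on level $\ell+1$ needs $\Ot(Ra^2)$ gates, and the level needs
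\[
\Ot\bigl(n(9s^2g^2/L)^\ell\bigr)=\Ot\bigl(n(9\Lambda^2/s)^\ell\bigr)=\Ot(n).
\]
The $n$ inner products at the leaves need $\Ot(n)$ further gates. Pad all levels to the same size with gates that have no operands. Within a level, number the gates in mixed radix by node, track, time, stage (evaluation or multiplication), bit and term. This makes the circuit indexable.
\end{proof}

\section{A Front End with Short Rows}\label{sec:front}

We now shrink a retrieval instance by an arbitrary polylogarithmic factor, in linear time, before applying Theorem~\ref{thm:core}. This absorbs the factors hidden in $\Ot(n)$. From here on, a \emph{word} has $w=C\lceil\log m\rceil$ bits, for a sufficiently large constant $C$. In a \emph{word circuit}, each gate computes a word by applying a tabulated linear map to at most two operands. An operand is another gate or a run of at most $w$ consecutive input bits.

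\begin{proposition}\label{prop:front}
Let $n$ keys be given, where $m^{\rho'}/2\le n\le m$. With failure probability $O(m^{-2})$ one can set up a linear system with one equation per key, described by the hash functions and $\Ot(m^{\rho'})$ further bits, such that:
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0pt}
\item There are $n+\Ot(m^{\rho'})$ unknown bits. They consist of $(1-o(1))n/w$ \emph{plain words} and the input bits of an indexable word circuit with $o(n/w)$ gates.
\item The left hand side for a key is a linear function of $O(1)$ plain words and gate values. Given the key, these can be located and the function can be evaluated in constant time.
\item The system is solvable for every right hand side. Setting it up and solving it takes expected time $O(n)+\Ot(m^{\tau'})$.
\end{enumerate}
\end{proposition}

\subsection{Blocks and Cells}

Put $\theta=\lceil\log\log m\rceil$, $\eta=\theta^{-2}$, $\kappa=\theta^4$ and $\nu=\theta^6$. A \emph{block} has $\kappa$ \emph{main words} $z_1,\dots,z_\kappa$ and $\eta\kappa$ \emph{spare words}. For each pair $(i,i')\in[\kappa]^2$ it has $\lfloor(1-\eta)w/(\kappa\nu)\rfloor$ \emph{cells}. A cell has $2\eta\nu$ \emph{own bits} and an \emph{image} $M\cdot(z_i,z_{i'})\in\F_2^\nu$, where $M$ is a uniformly random $\nu\times2w$ matrix. These matrices are independent for the cells of a block, and all blocks use the same ones. The images in a block have $B=(1-\eta-o(\eta))\kappa w$ bits in total.

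The first $(1-2\eta)\kappa$ main words are the plain words of the block. The spare words, the own bits and the remaining main words, in this order, form its \emph{port}. The port has $Q\le5\eta\kappa w$ bits, and it will be supplied by the circuit.

We choose the number of blocks such that there are on average $(1+\eta+o(\eta))\nu$ keys per cell. We also make it a multiple of $2^D$, for a number $D=O(\theta)$ fixed below. A key $x$ is hashed uniformly and independently to a cell, to a spare word of the same block, and to vectors $p_x\in\F_2^{(1+2\eta)\nu}$ and $q_x\in\F_2^w$. Its left hand side is
\begin{equation}\label{eq:row}
\langle p_x,(\text{image},\text{own bits})\rangle+\langle q_x,\text{spare word}\rangle .
\end{equation}

A cell is \emph{regular} if its vectors $p_x$ are linearly independent and their restrictions to the image have rank $\nu$. By Chernoff's bound, its number of keys is within $\eta\nu/2$ of $(1+\eta)\nu$ except with probability $\exp(-\Omega(\eta^2\nu))$. In that case it is regular except with probability $2^{1-\eta\nu/2}$. So a cell is irregular with probability $\exp(-\Omega(\theta^2))$, which is smaller than every fixed power of $1/\log m$.

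\begin{lemma}\label{lem:block}
With probability $1-O(m^{-2})$ the following hold in every block.
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0pt}
\item The map from the main words to the images is surjective.
\item The columns that belong to plain words are linearly independent.
\item The rows are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part uses a union bound over the blocks and over at most $2^\kappa=m^{o(1)}$ nonempty sets $J$ of words. Since $C$ is large, it suffices to bound each term by $2^{-\Omega(w)}$, and we may do so in the Poisson model where convenient. Recall that $\eta^2\kappa=1$.

(i) Consider a nonzero linear form on the images, and let $J$ be the set of main words of the cells it involves. The induced form on the main words is uniformly distributed among the forms on $J$. So it vanishes with probability $2^{-|J|w}$. At most $2^{(1-\eta)w|J|^2/\kappa}$ forms belong to $J$, and $|J|-(1-\eta)|J|^2/\kappa\ge1/2$.

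(ii) Let $J$ be a set of plain words and $\delta=|J|/\kappa\le1-2\eta$. For each cell with a main word in $J$, take the rank of its vectors $p_x$ restricted to the image, and let $X$ be the sum of these ranks. These cells are a fraction $\delta(2-\delta)$ of all cells in the block. Using $1-\delta\ge2\eta$, we get
\[
2\delta\kappa w\ge\E X\ge\delta(2-\delta)(1-1.1\eta)\kappa w\ge|J|w+2y,
\qquad y:=\delta(1-\delta)\kappa w/6\ge w/12 .
\]
By Fact~\ref{fact:rank}, the event $X<|J|w+y$ has probability at most $\exp(-\delta(1-\delta)^2\kappa w/144)\le\exp(-w/576)$. Now fix the keys' hash values, and consider an assignment whose nonzero words are exactly those in $J$. The images of the cells with a main word in $J$ are independent and uniform. So all left hand sides vanish with probability $2^{-X}$. There are at most $2^{|J|w}$ such assignments.

(iii) Regard each $p_x$ as a vector in the direct sum over the cells of the block. Given (i), if the rows of a nonempty set of keys sum to zero, then so do their vectors $p_x$. Let $J$ be the set of their spare words. Their vectors $q_x$ cancel with probability $2^{-|J|w}$. So the term for $J$ is at most $2^{d_J-|J|w}$, where $d_J$ is the dimension of the space of dependencies among the $p_x$ with spare word in $J$.

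Suppose $|J|\le\eta\kappa/2$. In the Poisson model, the number $N$ of such keys in a cell has mean at most $0.6\nu$. The expected number of dependencies in the cell, including the empty one, is at most $1+2^{-\nu}\E2^N\le1+2^{-\nu}\mathrm e^{0.6\nu}=1+2^{-\Omega(\nu)}$. The $\Ot(1)$ cells are independent, so $\E2^{d_J}\le2$.

Suppose $|J|>\eta\kappa/2$. Then $d_J$ is at most the number of keys in the block minus the rank of their vectors $p_x$. Both quantities have mean at most $2\kappa w$, and the means differ by $o(1)$ because irregular cells are rare. By Chernoff's bound and Fact~\ref{fact:rank}, we have $d_J\le\eta\kappa w/3$ except with probability $\exp(-\Omega(\eta^2\kappa w))=2^{-\Omega(w)}$. Then $d_J-|J|w\le-\eta\kappa w/6$.
\end{proof}

Consequently, the ports that extend to a solution of a block form a nonempty affine subspace. Its codimension is the number of keys minus the number of plain bits, and the port determines the plain words. In the triangular description with single bits as parts, each port bit is free or fixed. To \emph{run} a block means to go through its port, announcing for each bit its forced value or accepting an arbitrary value if it is free, and finally to output the plain words.

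\begin{lemma}\label{lem:run}
All blocks can be checked and run in expected total time $O(n)+\Ot(m^{\rho'})$.
\end{lemma}

\begin{proof}
Distribute the keys by counting sort, and check Lemma~\ref{lem:block}(i) once. A cell with more than $(1+2\eta)\nu$ keys is irregular. Any other cell is described by $O(\nu^2)=o(\log m)$ bits, so all linear algebra within it can be done by table lookup.

Suppose all cells of a block are regular. Then (i) of Lemma~\ref{lem:block} implies (iii), and (ii) says that the map from the plain words to the images is injective, which is checked once. The spare words are free. When they are known, we move their contribution in \eqref{eq:row} to the right hand side. The images can take arbitrary values, so the constraints on own bits are found cell by cell. The own bits then determine the images.

It remains to choose main words with these images. This is a system whose matrix is the same for all blocks. Each forced bit in the last $2\eta\kappa$ words of the port is a linear form in the images plus a linear form in the earlier bits of these words. The first contributions are computed together by $O(\kappa^2)$ tabulated maps. The second takes time $O(\eta\kappa)$ per bit, hence $O(\eta^2\kappa^2w)=O(\kappa w)$ in total. The plain words follow by another $O(\kappa^2)$ tabulated maps. So the block costs $O(\kappa w)$, which is proportional to its number of keys.

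For any other block, we fail if it has more rows than columns, and otherwise use Gauss elimination in time $\Ot(1)$. By the bound on irregular cells, the expected total cost of this is $o(n)$.
\end{proof}

\subsection{Polarising the Ports}

Divide the blocks into $n'$ \emph{groups} of $2^D$ blocks. We obtain the ports of a group from $2^D$ vectors in $\F_2^Q$ by Ar\i kan's transform \cite{Arikan}. It is defined by $G_0=\mathrm{id}$ and
\[
G_D(u,v)=\bigl(G_{D-1}(u)+G_{D-1}(v),\;G_{D-1}(v)\bigr),
\]
where $u$ and $v$ each consist of $2^{D-1}$ vectors. An \emph{index} is a pair $(p,i)\in[Q]\times\{0,1\}^D$ and refers to bit $p$ of input vector $i$. We choose these bits in lexicographic order of the indices.

When position $p$ is reached, bit $p$ of each port in the group is either free or has a forced value. Two such bits have the form $\bar u+\bar v$ and $\bar v$, where $\bar u$ is a bit of $G_{D-1}(u)$ and $\bar v$ is the corresponding bit of $G_{D-1}(v)$. The bit $\bar u$ is fixed if both port bits are fixed, and free otherwise. Given $\bar u$, the bit $\bar v$ is fixed if at least one port bit is fixed, and free otherwise. We recurse first on $u$ and then on $v$. This classifies every index as free or fixed in the group, preserves the number of fixed bits, and computes the forced values in time $O(D2^D)$ per position.

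Call an index \emph{undecided} if it is free in some group and fixed in another. The proof of the next lemma is the standard polarisation argument, see \cite{AT}.

\begin{lemma}\label{lem:polar}
For every constant $c$ there is $D=O(\theta)$ such that, with probability $1-O(m^{-2})$, at most a fraction $(\log m)^{-c}$ of the indices are undecided.
\end{lemma}

\begin{proof}
Work in the Poisson model with right hand side zero, and condition on the matrices of the cells. The blocks are then independent and identically distributed. Let $Z_0$ be the probability that port bit $p$ is fixed. The probability $Z_D$ that index $(p,i)$ is fixed in a group arises from $Z_0$ by applying $Z\mapsto Z^2$ or $Z\mapsto2Z-Z^2$ according to the digits of $i$.

Let $i$ be uniformly random. In expectation, one step multiplies $\sqrt{Z(1-Z)}$ by
\[
\tfrac12\Bigl(\sqrt{Z(1+Z)}+\sqrt{(1-Z)(2-Z)}\Bigr)\le\sqrt3/2 .
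\]
By Markov's inequality, except with probability $2^{-\Omega(D)}$, we have $Y_t:=\min(Z_t,1-Z_t)\le2^{-20}$ for all $D/2\le t\le D$. Each step squares $Y_t$ with probability $1/2$ and otherwise at most doubles it. Except with probability $2^{-\Omega(D)}$, at least a third of the last $D/2$ steps are squarings. Then
\[
\log(1/Y_D)\ge\bigl(2^{1/3}\cdot0.95^{2/3}\bigr)^{D/2}\ge1.2^{D/2}.
\]
So for a suitable even $D=O(\theta)$, all but a fraction $(\log m)^{-c}$ of the indices have $Y_D\le m^{-5}$. Each of these is undecided with probability at most $m^{-4}$. A union bound over the $\Ot(1)$ indices and Fact~\ref{fact:poisson} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
A first run with right hand side zero classifies the indices. Each index stands for $n'$ bits, one per group, which we provide as follows.
\begin{itemize}\setlength\itemsep{0pt}
\item If the index is free in all groups, the bits are zero.
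\item If it is fixed in all groups, the bits are unknowns.
\item If it is undecided, the bits are the entries of $Az$. Here $z$ is a new vector of unknowns, and $A$ comes from Theorem~\ref{thm:core}, applied with new hash functions to the set of groups in which the index is fixed.
\end{itemize}
To solve the system, go through the indices in order, in all groups simultaneously. At an undecided index, solve for the forced values and evaluate $Az$ to obtain the bits of the other groups. Finally the blocks output their plain words.

Over all groups, the number of fixed bits is $n$ minus the number of plain bits. Each of the $\Ot(1)$ undecided indices adds $\Ot(m^{\rho'})$ further unknowns and profile bits. This gives the stated number of unknowns.

The ports have $n'2^DQ=O(\eta n)$ bits in total. Choose $c$ in Lemma~\ref{lem:polar} so large that the terms $\Ot(n')$ from Theorem~\ref{thm:core}, summed over the undecided indices, are $O(n/\log^2m)$. The transform takes time $O(D\eta n)=o(n)$. With Lemma~\ref{lem:run} and $\rho'<\tau'$, this gives (iii).

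The word circuit contains the circuits from Theorem~\ref{thm:core}, with one word for each bit. The unknowns of the second kind are laid out group by group and, within a group, vector by vector. So each input word of $G_D$ can be assembled by one gate that spreads consecutive unknowns to their positions, followed by one gate for each undecided bit in the word. Then $D$ layers of word-wise additions produce the ports. The number of gates is $O(D\eta n/w)+O(n/\log^2m)=o(n/w)$. The assembly and the transform are the same in all groups. We store their $\Ot(1)$ gates once, with tabulated maps, which makes the circuit indexable. We also tabulate the matrices of the cells. Then (ii) follows from \eqref{eq:row}, and all tables fit into $\Ot(m^{\rho'})$ bits.
\end{proof}

\section{Input Partitioning}\label{sec:partition}

Storing the gate values of Proposition~\ref{prop:front} would give constant query time, but it would waste too much space. Following the idea of \cite{HLYZZ}, we let each gate carry a word of other data as well.

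\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the largest integer with $2^{-(I-1)}m\ge m^{\rho'}$. Hash each key to one of $I$ \emph{chunks}, to chunk $i<I$ with probability $2^{-i}$ and to chunk $I$ with probability $2^{-(I-1)}$. By Chernoff's bound, with probability $1-O(m^{-2})$ all chunk sizes $n_i$ are within a factor $1\pm o(1)$ of their means. Set up the system of Proposition~\ref{prop:front} for each chunk. Since $n_{i+1}\ge n_i/3$, chunk $i+1$ has more plain words than chunk $i$ has gates.

We process the chunks in the order $I,I-1,\dots,1$. For gate $j$ of chunk $i$, let $\pi_j$ be the $j$th plain word of chunk $i+1$, which is known by then. For $i=I$ let $\pi_j=0$. If the gate has the linear map $F_j$, we define its \emph{content} as
\begin{equation}\label{eq:content}
y_j=F_j(\text{contents of its operands})+\pi_j ,
\end{equation}
where the content of a run of input bits is its value. By linearity, $y_j$ is the ordinary value of the gate plus an offset that depends only on the words $\pi_1,\pi_2,\dots$. We compute the offsets by evaluating \eqref{eq:content} on the zero input. For each key $x$ of the chunk, we subtract their contribution to the left hand side from $f(x)$, and we solve the resulting system. Evaluating the left hand side on gate contents instead of gate values then gives $f(x)$.

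We store the input bits, the gate contents and the descriptions of all chunks. We also store those plain words that are not used as some $\pi_j$. A table with $O(\log m)$ entries locates these parts.

For $i<I$, each gate content replaces one plain word. The gates of chunk $I$ take $o(n_I)=O(m^{\rho'})$ bits. So the total space is $\sum_in_i+\Ot(m^{\rho'})=m+O(m^\rho)$, which is (iii). Summing the failure probabilities and the running times over the $O(\log m)$ chunks gives (i) and (ii), since $\tau'<\tau$.

A query needs $O(1)$ gate contents and $O(1)$ plain words of its chunk. Gate contents are stored directly. A plain word is either stored directly or equals some $\pi_j$ of the preceding chunk. In the latter case, \eqref{eq:content} recovers it from $y_j$ and at most two operands. These are gate contents or input bits, so they are stored directly and no further recursion occurs. The circuits are indexable and their maps are tabulated, which gives (iv).
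\end{proof}

\section{Conclusion}

We have shown that constant query time and linear construction time are compatible with redundancy $O(m^{0.053})$, well below the $\sqrt m$ fluctuations that hashing creates. The result is asymptotic. The hidden polylogarithmic factors are large, and a query reads several separate memory locations, so the construction does not compete in practice with ribbon retrieval.

We have not reached redundancy $O(\log m)$, or even $m^{o(1)}$, in linear time. If the matrix multiplication exponent is $2$, then Theorem~\ref{thm:main} gives redundancy $O(m^\varepsilon)$ in linear time for every $\varepsilon>0$. It is open whether this can be achieved without further progress on dense linear algebra. It would also be interesting to know whether pipelining helps with minimal perfect hashing, where the constraints are not linear.

\begin{thebibliography}{99}\small
\bibitem{ABZ} A.~Amanov, M.~van den Berg, J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
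\bibitem{Arikan} E.~Ar\i kan. Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. \emph{IEEE Trans.\ Inf.\ Theory} 55(7), 2009.
\bibitem{AT} E.~Ar\i kan, E.~Telatar. On the rate of channel polarization. \emph{ISIT}, 2009.
\bibitem{BV} D.~Belazzougui, R.~Venturini. Compressed static functions with applications. \emph{SODA}, 2013.
\bibitem{BPZ} F.~C.~Botelho, R.~Pagh, N.~Ziviani. Practical perfect hashing in nearly optimal space. \emph{Inf.\ Syst.} 38(1), 2013.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. A sharp concentration inequality with applications. \emph{Random Struct.\ Algorithms} 16(3), 2000.
\bibitem{Ribbon} M.~Dietzfelbinger, P.~C.~Dillinger, L.~H\"ubschle, P.~Sanders, S.~Walzer. Ribbon: fast succinct static retrieval and approximate membership. \emph{J.~ACM} 73(1), 2026.
\bibitem{DP} M.~Dietzfelbinger, R.~Pagh. Succinct data structures for retrieval and approximate membership. \emph{ICALP}, 2008.
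\bibitem{DW2} M.~Dietzfelbinger, S.~Walzer. Constant-time retrieval with $O(\log m)$ extra bits. \emph{STACS}, 2019.
\bibitem{DW} M.~Dietzfelbinger, S.~Walzer. Efficient Gauss elimination for near-quadratic matrices with one short random block per row, with applications. \emph{ESA}, 2019. arXiv:1907.04750.
\bibitem{BuRR} P.~C.~Dillinger, L.~H\"ubschle-Schneider, P.~Sanders, S.~Walzer. Fast succinct retrieval and approximate membership using ribbon. \emph{SEA}, 2022. arXiv:2109.01892.
\bibitem{vzGG} J.~von zur Gathen, J.~Gerhard. \emph{Modern Computer Algebra}. 3rd ed., Cambridge University Press, 2013.
\bibitem{HU} S.~H.~Hassani, R.~Urbanke. Universal polar codes. arXiv:1307.7223, 2013.
\bibitem{HKLYZZ} Y.~Hu, W.~Kuszmaul, J.~Liang, H.~Yu, J.~Zhang, R.~Zhou. Static retrieval revisited: to optimality and beyond. \emph{FOCS}, 2025. arXiv:2510.18237.
\bibitem{HLYZZ} Y.~Hu, J.~Liang, H.~Yu, J.~Zhang, R.~Zhou. Optimal static dictionary with worst-case constant query time. \emph{STOC}, 2025. arXiv:2412.10655.
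\bibitem{IMH} O.~H.~Ibarra, S.~Moran, R.~Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J.~Algorithms} 3(1), 1982.
\bibitem{vanLint} J.~H.~van Lint. \emph{Introduction to Coding Theory}. 3rd ed., Springer, 1999.
\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose, R.~E.~Tarjan. Generalized nested dissection. \emph{SIAM J.\ Numer.\ Anal.} 16(2), 1979.
\bibitem{Luby} M.~Luby. LT codes. \emph{FOCS}, 2002.
\bibitem{MU} M.~Mitzenmacher, E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{Porat} E.~Porat. An optimal Bloom filter replacement based on matrix solving. \emph{CSR}, 2009.
\bibitem{Retter} C.~T.~Retter. The average binary weight-enumerator for a class of generalized Reed--Solomon codes. \emph{IEEE Trans.\ Inf.\ Theory} 37(2), 1991.
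\bibitem{Thommesen} C.~Thommesen. The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound. \emph{IEEE Trans.\ Inf.\ Theory} 29(6), 1983.
\bibitem{Walzer} S.~Walzer. Peeling close to the orientability threshold: spatial coupling in hashing-based data structures. \emph{SODA}, 2021.
\bibitem{Wiedemann} D.~H.~Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans.\ Inf.\ Theory} 32(1), 1986.
\end{thebibliography}

\end{document}
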